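\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}

\begin{document}
\title[Waring's problem for cubes]{On Waring's problem: two cubes\\ and two smaller minicubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
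We prove that almost every positive integer $n$ has the form
$x_1^3+x_2^3+y_1^3+y_2^3$, in natural numbers with $y_1,y_2\le n^{3/16}$,
and we obtain a power saving for the exceptional set. Lee obtained the
exponent $192/869$, and no exponent below $1/6$ is possible.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Davenport \cite{Dav39}, the natural numbers that are not
sums of four positive cubes have density zero. Three cubes do not suffice,
as one sees modulo $9$, but four appear to be a good deal more than is
needed. One way to measure the surplus is to insist that some of the cubes
be small. Br\"udern and Wooley \cite{BW10} call such a summand a
\emph{minicube}, and they proved that for almost all $n$ one of the four
roots may be confined to $[1,n^{5/36}]$. Our concern is with two minicubes.

For $\theta>0$, let $r_\theta(n)$ count the solutions of
\begin{equation}
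n=x_1^3+x_2^3+y_1^3+y_2^3
\end{equation}
in natural numbers with $y_1,y_2\le n^\theta$. Only $O(N^{2/3+2\theta})$
quadruples are available to represent the integers up to $N$, so
$r_\theta(n)$ almost always vanishes when $\theta<1/6$. One expects it to be
almost always positive when $\theta>1/6$. Lee \cite{Lee} proved this for
$\theta\ge192/869=0.2209\ldots$, and the problem was taken up again by
Br\"udern \cite{Bru12}. We have not had access to the full text of the
latter paper, and so do not quote its exponent. The benchmark that we set
out to pass is $7/36=0.1944\ldots$, where the combination of diminishing
ranges and Weyl differencing comes to a halt.

\begin{thm}\label{thm:main}
There is a number $\delta>0$ such that, whenever $\theta\ge3/16$, one has
$r_\theta(n)\ge n^\delta$ for all but $O(N^{1-\delta})$ integers $n\le N$.
\end{thm}

If the representation is assigned the weight of $2+6\theta$ cubes, as in
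\cite{Lee}, then the theorem uses $3.125$ cubes in place of Lee's $3.326$.
The expected limit is $3$. We do not reach it: the range
$1/6<\theta<3/16$ is not settled here.

Let us describe the argument. Put $P=N^{1/3}$, and take $x_1$, $x_2$ and
$y_i$ of respective sizes $P$, $Q$ and $R$, with $QR^2$ a little larger than
$P^2$. In a variance computation the two copies of $x_1$ differ by at most
about $H=Q^3/P^2$. One must show that the resulting differenced sum $F$ is
at most $P$ on average, when weighted by the other variables. Weyl's method
bounds $F$ by $HP^{1/2}$ on the minor arcs. This suffices for $Q=P^{5/6}$,
which corresponds to $\theta=7/36$; compare the exponent $7/18$ in
\cite{BW17}. We take $Q=P^{7/8}$, so that Weyl's bound is too large by a
factor $P^{1/8}$. Two ingredients recover this factor.

The first is that cubic exponential sums over suitable integers have
essentially diagonal moments up to order $1+\sqrt{17}$. The integers used,
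and the device of removing from them a factor whose size depends on the
level set under study, come from Chow and Dietmann \cite{CD}; see also
Davidson \cite{Dav26}. We combine these with a mean square estimate for
efficient differences, in the manner of Vaughan \cite{Vau89} and Wooley
\cite{Woo95}.

The second is a bound for the mean square of $F$ over sparse unions of
intervals of length about $R^{-3}$, the scale on which the minicube sum
varies. Averaging over such an interval produces theta sums in two
variables. These are controlled by a symplectic lattice, as in
\cite[Chapter 12]{Dav05} and in the work of Cosentino and Flaminio
\cite{CF} and of Marklof and Welsh \cite{MW}. We need the distribution of
their large values uniformly in the coefficients, and obtain it by a
divisor argument.

Section \ref{sec:setup} sets up the circle method, and section
\ref{sec:major} treats the major arcs. The two ingredients are established
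in sections \ref{sec:aux} and \ref{sec:local}, and are applied to the minor
arcs in section \ref{sec:minor}.

Statements containing $\varepsilon$ are asserted for every
$\varepsilon>0$. Implicit constants may depend on $\varepsilon$ and on the
integer $I$ introduced below. The letter $\varpi$ denotes a prime, and $p$ a
prime congruent to $2$ modulo $3$. We put $e(z)=e^{2\pi iz}$ and identify
$[0,1)$ with $\mathbb R/\mathbb Z$.

\section{Existence of representations}\label{sec:setup}

Let $I$ be a large fixed integer, and let $N$ be large in terms of $I$. Put
\[
P=N^{1/3},\qquad U=P^{1/16},\qquad M=U^{1/I},\qquad L=M^{1/5},
\]
\begin{equation}\label{eq:par}
Q=U^{14}M^3,\qquad R=U^9M^{-1},\qquad H=M^2Q^3P^{-2}=U^{10}M^{11}.
\end{equation}
Thus $QR^2=P^2M$. We write $X\lesssim Y$ when $X\ll M^CY$ for a constant
$C$ that is \emph{independent of} $I$. Logarithms and divisor functions of
integers of size $P^{O(1)}$ are $\lesssim1$. In estimates of this kind we
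may replace $Q,R,H$ by $U^{14},U^9,U^{10}$.

For $1\le i\le14I+2$, let $\mathcal P_i$ be the set of primes $p$ in
$(2^{i-1}M,2^iM]$. When $\cS$ is a set of such indices, let $\cD(\cS)$ be
the set of products $\prod_{i\in\cS}p_i$ with $p_i\in\mathcal P_i$, and define
\[
g_\cS(\alpha)=\sum_{d\in\cD(\cS)}\ \sum_{1\le y\le M}e\bigl(\alpha(dy)^3\bigr),
\qquad X_\cS=M^{|\cS|+1}.
\]
We call the integers $dy$ the \emph{roots} of $g_\cS$. They are distinct,
and lie between $X_\cS/M$ and $O(X_\cS)$. Since
$|\mathcal P_i|\asymp M/\log M$, we have $|\cD(\cS)|\le M^{|\cS|}$ and
$X_\cS P^{-\varepsilon}\ll g_\cS(0)\le X_\cS$. For $\cT\subseteq\cS$,
\begin{equation}\label{eq:factor}
g_\cS(\alpha)=\sum_{d\in\cD(\cT)}g_{\cS\setminus\cT}(d^3\alpha).
\end{equation}
Let $k$ and $g$ denote the sums $g_\cS$ with $\cS=\{1,\dots,14I+2\}$ and
$\cS=\{1,\dots,9I-2\}$ respectively. The corresponding values of $X_\cS$
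are $Q$ and $R$.

Fix a smooth function $\omega:\mathbb R\to[0,1]$, supported in $[1/2,2]$ and
equal to $1$ on $[1,3/2]$, and put
\[
f(\alpha)=\sum_x\omega(x/P)e(\alpha x^3),\qquad
\Psi(\alpha)=|k(\alpha)^2g(\alpha)^4|.
\]
For measurable $\mathfrak B\subseteq[0,1)$, define
\[
\rho(n;\mathfrak B)=\int_{\mathfrak B}f(\alpha)k(\alpha)g(\alpha)^2e(-n\alpha)\dd\alpha.
\]
The roots of $g$ are smaller than $U^9=N^{3/16}$. Hence, for $\theta\ge3/16$
and $N<n\le2N$,
\begin{equation}\label{eq:lower}
r_\theta(n)\ge\rho(n;[0,1)).
\end{equation}

The \emph{major arcs} $\mathfrak P$ consist of the points $a/q+\beta$ with
$(a,q)=1$, $q\le L$ and $|\beta|\le LP^{-3}$, and the \emph{minor arcs}
$\mathfrak p$ are their complement. For $1\le Z\le P$, let $\fM(Z)$ be the
union of the disjoint arcs $|q\alpha-a|\le ZQ^{-3}$ with $(a,q)=1$ and
$q\le Z$, and let $\fm(Z)$ be its complement. We put $Z_0=U^{40/3}$, and
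note that $\mathfrak P\subseteq\fM(Z_0)$.

\section{Major arc estimate}\label{sec:major}

Write
\[
S(q,a)=\sum_{r=1}^qe(ar^3/q),\qquad v(\beta)=\int\omega(t/P)e(\beta t^3)\dd t.
\]
Integration by parts gives $v(\beta)\ll P(1+P^3|\beta|)^{-2}$. When
$(a,q)=1$, Theorems 4.1 and 4.2 of \cite{Vau97} assert that
$S(q,a)\ll q^{2/3}$ and
\begin{equation}\label{eq:vau}
\sum_{x\le X}e\bigl((a/q+\beta)x^3\bigr)
=\frac{S(q,a)}q\int_0^Xe(\beta t^3)\dd t
+O\bigl(q^{1/2+\varepsilon}(1+X^3|\beta|)^{1/2}\bigr).
\end{equation}
By partial summation,
\begin{equation}\label{eq:fapprox}
f(a/q+\beta)=q^{-1}S(q,a)v(\beta)+O\bigl(q^{1/2+\varepsilon}(1+P^3|\beta|)^{1/2}\bigr).
\end{equation}

Let $\alpha=a/q+\beta\in\mathfrak P$. Each $d\in\cD(\cS)$ is coprime to $q$,
so $S(q,ad^3)=S(q,a)$. Also $Q^3|\beta|\le L/M$. Splitting the sum over $y$
into residue classes, we obtain
\[
k(\alpha)=k(0)\bigl(q^{-1}S(q,a)+O(L/M)\bigr),
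\]
and likewise for $g$. Since $\meas(\mathfrak P)\ll L^3P^{-3}$, it follows that
\begin{equation}\label{eq:major}
\rho(n;\mathfrak P)=k(0)g(0)^2\Bigl(J(n)\sum_{q\le L}A(q,n)+O(P^{-2}L^{-1})\Bigr),
\end{equation}
where
\[
J(n)=\int_{|\beta|\le LP^{-3}}v(\beta)e(-n\beta)\dd\beta,\qquad
A(q,n)=\sum_{\substack{a=1\\(a,q)=1}}^q\Bigl(\frac{S(q,a)}q\Bigr)^4e(-an/q).
\]
For $N<n\le2N$, Fourier inversion gives
$J(n)=\frac13n^{-2/3}+O(P^{-2}L^{-1})$.

The function $A(q,n)$ is multiplicative in $q$, and
$A(\varpi^l,n)\ll\varpi^{-l/3}$. When $\varpi\nmid3n$, one has
$A(\varpi,n)\ll\varpi^{-3/2}$, and $A(\varpi^l,n)=0$ for $l\ge2$ (see
Lemmata 4.3, 4.4 and 4.7 of \cite{Vau97}). Therefore
$\sum_qq^{1/4}|A(q,n)|\ll n^\varepsilon$. The sum in \eqref{eq:major} thus
differs by $O(n^\varepsilon L^{-1/4})$ from the singular series
$\mathfrak S(n)$ for four cubes, and $\mathfrak S(n)\gg1$ by
\cite[\S4.6, Exercise 3]{Vau97}. Recalling that $QR^2=P^2M$, we arrive at
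the following conclusion.

\begin{prop}\label{prop:major}
For $N<n\le2N$, one has $\rho(n;\mathfrak P)\gg MP^{-\varepsilon}$.
\end{prop}

\section{Auxiliary estimates}\label{sec:aux}

We begin with the large values of $g_\cS$. Put $\sigma=(1+\sqrt{17})/2$, so
that
\[
\sigma(\sigma-1)=4,\qquad2.56<\sigma<2.57.
\]

\begin{lem}\label{lem:large}
For every $\cS$ and every $V>0$,
\[
\meas\{\alpha\in[0,1):|g_\cS(\alpha)|^2\ge VX_\cS\}\ll M^4V^{-\sigma}.
\]
\end{lem}

\begin{proof}
We use induction on $|\cS|$. Write $X=X_\cS$, and let $\mathfrak E$ be the
set in question. We may suppose that $1\le V\le X$. If $V<M^\sigma$, then
Parseval's identity gives $\meas(\mathfrak E)\le V^{-1}\le M^4V^{-\sigma}$.
This covers the case $\cS=\emptyset$. Otherwise there is an integer $t\ge1$
for which $D=M^t$ satisfies
\begin{equation}\label{eq:D}
V^{1/\sigma}M^{-1}<D\le V^{1/\sigma}.
\end{equation}
Since $t\le(|\cS|+1)/\sigma$, we may choose $\cT\subseteq\cS$ with
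$|\cT|=t$. For $d\in\cD(\cT)$, let $g^{(d)}$ be the part of $g_\cS$ in which
the root is coprime to $d$.

Let $\mathfrak E_1$ be the set of $\alpha\in\mathfrak E$ such that
$|g^{(d)}(\alpha)|^2<VX/4$ for some $d\in\cD(\cT)$. By inclusion and
exclusion,
\[
g^{(d)}(\alpha)=\sum_{\cU\subseteq\cT}(-1)^{|\cU|}g_{\cS\setminus\cU}(d_\cU^3\alpha),
\]
where $d_\cU$ is the divisor of $d$ lying in $\cD(\cU)$. So for
$\alpha\in\mathfrak E_1$ there are a non-empty $\cU$ and an $m\in\cD(\cU)$
with
$|g_{\cS\setminus\cU}(m^3\alpha)|^2\gg VM^{|\cU|}X_{\cS\setminus\cU}$.
Multiplication by $m^3$ preserves measure, so the inductive hypothesis gives
\[
\meas(\mathfrak E_1)\ll\sum_{\cU\ne\emptyset}M^{|\cU|}M^4(VM^{|\cU|})^{-\sigma}
\ll M^4V^{-\sigma}.
\]

It remains to treat $\mathfrak E_0=\mathfrak E\setminus\mathfrak E_1$. Put
$Y=(VX)^{1/2}/(2D)$. Let $\phi$ be equal to $|g_{\cS\setminus\cT}|$ where
this is at least $Y$, and to $0$ elsewhere. As
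$Y^2=X_{\cS\setminus\cT}V/(4D)$, the inductive hypothesis shows that
\begin{equation}\label{eq:phi}
\int_0^1\phi\ll Y\Gamma,\qquad\int_0^1\phi^2\ll Y^2\Gamma,
\qquad\text{where }\Gamma=M^4(D/V)^\sigma.
\end{equation}
By \eqref{eq:factor}, we have $\sum_{d\in\cD(\cT)}\phi(d^3\alpha)\ge DY$ on
$\mathfrak E$. Hence
\begin{equation}\label{eq:E0}
VXDY\meas(\mathfrak E_0)\ll\sum_{d\in\cD(\cT)}\int_0^1|g^{(d)}(\alpha)|^2\phi(d^3\alpha)\dd\alpha.
\end{equation}

On expanding $|g^{(d)}|^2$, only roots $x,x'$ with $d^3\mid x^3-x'^3$
contribute. Cubing permutes the reduced residues modulo $d^3$, so
$x\equiv x'\pmod{d^3}$. The terms with $x=x'$ contribute at most
$DX\int\phi$. The others contribute $\int\Phi\phi$, where $\Phi(\beta)$ is
the sum of $e(\beta(x^3-x'^3)/d^3)$ over $O(X^2D^{-2})$ triples $(d,x,x')$.
If $x-x'=hd^3$, then the frequency $n=(x^3-x'^3)/d^3$ is non-zero and
\[
4n=h\bigl(3(x+x')^2+(hd^3)^2\bigr).
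\]
There are $O(|n|^\varepsilon)$ choices for $h$, and an integer $m\ge1$ has
$O(m^\varepsilon)$ representations by the form $3z^2+u^2$. Each frequency
therefore occurs $O(M)$ times, and $\int|\Phi|^2\ll MX^2D^{-2}$. From
\eqref{eq:phi}, \eqref{eq:E0} and Schwarz's inequality,
\[
\meas(\mathfrak E_0)\ll\Gamma V^{-1}+M^{1/2}\Gamma^{1/2}V^{-1}D^{-2}.
\]
By \eqref{eq:D}, the first term is at most $M^4V^{-\sigma}$. The second is
at most
\[
M^{(9-\sigma)/2}V^{-1/2-2/\sigma-\sigma/2}=M^{(9-\sigma)/2}V^{-\sigma}\le M^4V^{-\sigma}.
\]
This completes the induction.
\end{proof}

\begin{cor}\label{cor:mom}
One has
\[
\int_0^1|k|^{2\sigma}\lesssim Q^\sigma,\quad
\int_0^1|g|^{2\sigma}\lesssim R^\sigma,\quad
\int_0^1|g|^4\ll R^{2+\varepsilon},\quad
\int_0^1|g|^6\ll R^{13/4}.
\]
\end{cor}

\begin{proof}
The first two bounds follow from Lemma \ref{lem:large} by dyadic summation,
and the third from Hua's lemma. By \cite[Theorem 1.2]{Woo00}, there is an
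$\eta>0$ such that $x_1^3+x_2^3+x_3^3=x_4^3+x_5^3+x_6^3$ has $O(X^{13/4})$
solutions in natural numbers $x_i\le X$ free of prime factors exceeding
$X^\eta$. This gives the fourth bound, because $I$ is large.
\end{proof}

Fix an even Schwartz function $\kappa\ge0$, with $\kappa\ge1$ on $[-1,1]$
and with $\widehat\kappa$ supported in $[-1,1]$. For $X\ge1$, put
\[
K_X(\alpha)=X\sum_{l\in\mathbb Z}\kappa(X(\alpha+l))
=\sum_{n\in\mathbb Z}\widehat\kappa(n/X)e(n\alpha).
\]
Choose an integer $B$ with $U^{27}\le B\le2U^{27}$. We call the intervals
$[(j-1)/B,j/B)$, for $1\le j\le B$, \emph{cells}. If $\fG$ is a union of
cells, then $1_\fG\le1_\fG*K_B$. So for any continuous $\phi\ge0$,
\begin{equation}\label{eq:smooth}
\int_\fG\phi\le\int_\fG\phi*K_B.
\end{equation}
Let $m_j$ be the supremum of $|g|$ on the $j$th cell.

\begin{lem}\label{lem:cells}
If $\fG$ is a union of cells, then $\int_\fG|k|^2\ll Q\meas(\fG)$. For each
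fixed $s\ge2$,
\[
B^{-1}\sum_jm_j^s\ll\int_0^1|g|^s\qquad\text{and}\qquad
\int_0^1|k|^2|g|^s\ll Q\int_0^1|g|^s.
\]
\end{lem}

\begin{proof}
The cubes of distinct roots of $k$ differ by more than $(Q/M)^2>B$. Thus
$|k|^2*K_B$ is the constant $\widehat\kappa(0)k(0)$, and the first claim
follows from \eqref{eq:smooth}. Next,
\[
\sum_jm_j^s\le B\int_0^1|g|^s+s\int_0^1|g|^{s-1}|g'|.
\]
The degree of $g$ is $O(B)$, so Bernstein's inequality in $L^s$ gives
$\|g'\|_s\ll B\|g\|_s$. The second claim follows by H\"older's inequality,
and the third is a consequence of the first two.
\end{proof}

We now introduce the differenced sums. Put $\psi_h(x)=(x+h)^3-x^3$, and
\[
f_h(\alpha)=\sum_x\omega\Bigl(\frac xP\Bigr)\omega\Bigl(\frac{x+h}P\Bigr)e(\alpha\psi_h(x)),
\qquad F(\alpha)=\sum_{1\le h\le H}f_h(\alpha).
\]

\begin{lem}\label{lem:weyl}
If $1\le Z\le P$ and $\alpha\in\fm(Z)$, then
$|F(\alpha)|\lesssim PU^{10}Z^{-1/2}$.
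\end{lem}

\begin{proof}
By Dirichlet's theorem there are coprime $a,q$ with $q\le Q^3/Z$ and
$|q\alpha-a|\le ZQ^{-3}$, and necessarily $q>Z$. Weyl differencing, the
divisor bound and \cite[Lemma 2.2]{Vau97} give
\[
\sum_{h\le H}|f_h(\alpha)|^2\lesssim HP+\sum_{n\le12HP}\min\{P,\|\alpha n\|^{-1}\}
\lesssim\frac{HP^2}q+HP+q\lesssim\frac{HP^2}Z.
\]
Now apply Cauchy's inequality.
\end{proof}

The last two lemmata of this section are needed for pruning. The first uses
the idea of \cite[Lemma 2]{Bru88}.

\begin{lem}\label{lem:prune}
One has
\[
\int_{\fM(Z)}\Psi\lesssim
\begin{cases}
QR^2Z^{1/3}U^{-47/6},&\text{when }1\le Z\le U^{14},\\
QR^2Z^{7/16}U^{-147/16},&\text{when }U^{14}\le Z\le P.
\end{cases}
\]
\end{lem}

\begin{proof}
Majorise the arc about $a/q$ by $X^{-1}K_X(\alpha-a/q)$, with $X=qQ^3/Z$,
and sum over all $a$ modulo $q$. With $x,x'$ running over the roots of $k$,
this gives
\[
\int_{\fM(Z)}|k|^2\ll ZQ^{-3}\sum_{q\le Z}\#\{(x,x'):q\mid x^3-x'^3\}
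\lesssim Z^2Q^{-2}+ZQ^{-1}.
\]
For $s>2$, H\"older's inequality and Lemma \ref{lem:cells} show that
\[
\int_{\fM(Z)}\Psi\ll\Bigl(\int_{\fM(Z)}|k|^2\Bigr)^{1-2/s}
\Bigl(Q\int_0^1|g|^{2s}\Bigr)^{2/s}.
\]
We apply Corollary \ref{cor:mom}. In the first range, $s=3$ gives the bound
$QR^2(ZQ^{-2})^{1/3}R^{1/6}$. In the second, $s=\sigma$ gives
$QR^2(Z^2Q^{-3})^{1-2/\sigma}$, and $1-2/\sigma>7/32$.
\end{proof}

On the arc of $\fM(Z_0)$ about $a/q$, put
$f^*(\alpha)=q^{-1}S(q,a)v(\alpha-a/q)$.

\begin{lem}\label{lem:fstar}
One has
\[
\int_{\fM(Z_0)\setminus\mathfrak P}|f^*|^2\Psi\ll Q^2R^4P^{\varepsilon-1}L^{-2/3}.
\]
\end{lem}

\begin{proof}
Let $w$ be the multiplicative function with
$w(\varpi^{3u+1})=3\varpi^{-u-1/2}$ and
$w(\varpi^{3u+2})=w(\varpi^{3u+3})=\varpi^{-u-1}$ for $u\ge0$. Then
$q^{-1}S(q,a)\ll w(q)$ when $(a,q)=1$, by \cite[Lemmata 4.3--4.5]{Vau97}.
For $q\le Z_0<Q$, orthogonality gives
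\[
\sum_{a=1}^q|k(a/q+\beta)|^2\ll\frac{Q^2}q\#\{x,x'\bmod q:x^3\equiv x'^3\}
\ll Q^2\sum_{r\mid q}rw(r)^2.
\]
For $0\le i\le l$, we have
$w(\varpi^l)^2\varpi^iw(\varpi^i)^2\ll\varpi^{-\lceil l/3\rceil}$. Comparison
with an Euler product therefore yields, uniformly in $\beta$,
\begin{equation}\label{eq:ksum}
\sum_{q\le Z_0}w(q)^2\sum_{a=1}^q|k(a/q+\beta)|^2\ll Q^2P^\varepsilon.
\end{equation}
Since $|g|\le R$, the points with $|\beta|>LP^{-3}$ contribute
$O(Q^2R^4P^{\varepsilon-1}L^{-1})$ to the integral. At the remaining points
$q>L$. As $\int|v(\beta)|^2\dd\beta\ll P^{-1}$, it suffices by
\eqref{eq:ksum} to show that $|g|^2\ll R^2P^\varepsilon L^{-1/3}$ there.

At these points $g(\alpha)=g(a/q)+O(R/U)$. Use \eqref{eq:factor} with
$\cT=\{1\}$, apply Cauchy's inequality, and extend the outer sum to all
natural numbers up to $O(R/M)$. By \eqref{eq:vau}, we obtain
\[
|g(a/q)|^2\ll\frac{R^2}M+\frac RM\sum_{\substack{p,p'\in\mathcal P_1\\p\ne p'}}
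\Bigl(\frac RM\,\frac{(q,p^3-p'^3)^{1/3}}{q^{1/3}}+q^{1/2+\varepsilon}\Bigr).
\]
If $r\mid p^3-p'^3$, then $r\ll M^3$ and $(r,p')=1$. Each $r$ therefore
arises from $O(r^\varepsilon M(1+M/r))$ pairs, and the sum of
$(q,p^3-p'^3)^{1/3}$ is $O(q^\varepsilon M^2)$. Hence
\[
|g(a/q)|^2\ll R^2P^\varepsilon\bigl(M^{-1}+q^{-1/3}+q^{1/2}M/R\bigr),
\]
and this is sufficient because $L<q\le U^{40/3}$.
\end{proof}

\section{A mean square over short intervals}\label{sec:local}

The aim of this section is the following estimate. Parseval's identity
gives only $U^{26}$ for the integral in question, however small $\gamma$ may
be.

\begin{prop}\label{prop:local}
Let $U^{-10}\le\gamma\le1$, and let $\fG$ be a union of cells of measure at
most $\gamma$. Then
\[
\int_\fG|F|^2\lesssim U^{29}\gamma+U^{57/2}\gamma^{5/6}.
\]
\end{prop}

Divide $[1,H]$ into dyadic ranges $(H_0,2H_0]$, with $1/2\le H_0\le H$, and
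divide each range into blocks of length at most $B/H^2$. The number of
blocks is $\lesssim U^3$. Apply Cauchy's inequality over the blocks, and
then \eqref{eq:smooth} to each block. For some $H_0$ this gives
\begin{equation}\label{eq:blocks}
\int_\fG|F|^2\lesssim U^3\sum_{\bh\in\mathcal H}\int_\fG|\Theta_\bh|,
\qquad\Theta_\bh=(f_{h_1}\overline{f_{h_2}})*K_B,
\end{equation}
where $\mathcal H$ is the set of pairs $\bh=(h_1,h_2)$ with
$H_0<h_i\le\min\{2H_0,H\}$ and $|h_1-h_2|\le B/H^2$. We fix this $H_0$, and put
\[
W=\frac B{H_0P},\qquad T=\frac PW,\qquad\lambda=(h_1/h_2)^{1/2},\qquad c=(h_1,h_2).
\]
Then $1\le W\le P$, $PW\ge H_0$ and $T\asymp H_0U^5$.

With $\psi(\bx)=\psi_{h_1}(x_1)-\psi_{h_2}(x_2)$, we have
\[
\Theta_\bh(\alpha)=\sum_{\bx\in\mathbb Z^2}\Upsilon(\bx)e(\alpha\psi(\bx)),\qquad
\Upsilon(\bx)=\widehat\kappa\Bigl(\frac{\psi(\bx)}B\Bigr)
\prod_{i=1}^2\omega\Bigl(\frac{x_i}P\Bigr)\omega\Bigl(\frac{x_i+h_i}P\Bigr).
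\]
Introduce coordinates $\boldsymbol\xi$ by
\[
\bx+\tfrac12\bh=\mathsf L\boldsymbol\xi,\qquad
\mathsf L=\begin{pmatrix}P&0\\\lambda P&W\end{pmatrix}.
\]
Since $\psi_h(x)=3h(x+h/2)^2+h^3/4$, we find that
\[
\frac{\psi(\bx)}B=-\frac{3h_2}{H_0}\,\xi_2\Bigl(2\lambda\xi_1+\frac{\xi_2}T\Bigr)
+\frac{h_1^3-h_2^3}{4B}.
\]
The last term is $O(1)$, by the choice of the block length. On the support
of $\Upsilon$, both $\xi_1$ and $2\lambda\xi_1+\xi_2/T$ are $\asymp1$, whence
$\xi_2\ll1$. Thus, as a function of $\boldsymbol\xi$, the weight $\Upsilon$
is supported in a fixed bounded set, and its derivatives of each order are
bounded uniformly in all the parameters.

Let $\mathcal H^*$ be the set of $\bh\in\mathcal H$ for which $h_1h_2$ is not
a square. For such $\bh$, define a norm on $\mathbb R^2$ by
\[
\nu(a,b)=\max\bigl\{H_0|a|/T,\ T|b+2a\sqrt{h_1h_2}|\bigr\},
\]
and let $\nu_\bh$ be its least value at a non-zero integer point with $c\mid b$.

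\begin{lem}\label{lem:theta}
Suppose that $\bh\in\mathcal H^*$ and $\meas(\fG)\le\gamma\le1$. Then
\[
\int_\fG|\Theta_\bh|\lesssim c\,(B/H_0)^{1/2}
\bigl(\gamma^{5/6}+\gamma^{1/6}H_0^{-1}+\gamma^{1/2}\nu_\bh^{-1}\bigr).
\]
\end{lem}

\begin{proof}
\emph{Step 1: a symplectic lattice.} Let
$\mathsf H=\operatorname{diag}(6h_1,-6h_2)$. Then
$\psi(\bx+\bt)-\psi(\bx)-\bx\cdot\mathsf H\bt$ is independent of $\bx$. We
difference once and apply Poisson summation in $\bx$. Only shifts with
$|\mathsf L^{-1}\bt|\ll1$ occur, so
\[
|\Theta_\bh(\alpha)|^2\ll PW\sum_{\bv\in\Lambda}(1+|\bv|)^{-5},
\]
where $\Lambda\subset\mathbb R^4$ is the lattice of determinant $1$
consisting of the vectors
\[
\bv=\bigl(\mathsf L^{-1}\bt,\ \mathsf L^{\top}(\alpha\mathsf H\bt-\bn)\bigr)
\qquad(\bt,\bn\in\mathbb Z^2).
\]
Let $\mu_1\le\dots\le\mu_4$ be its successive minima. The number of
$\bv\in\Lambda$ with $|\bv|\le r$ is $\ll\prod(1+r/\mu_i)$, so the sum above
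is $\ll\prod(1+1/\mu_i)$.

Since $\mathsf H$ is symmetric, the standard symplectic form on
$\mathbb R^4$ takes the integer value
\[
[\bv,\bv']=\bt'\cdot\bn-\bt\cdot\bn'
\]
on $\Lambda$, and $|[\bv,\bv']|\le|\bv||\bv'|$. The form is non-degenerate,
so $\mu_1\mu_4\ge1$. It does not vanish on any three-dimensional subspace,
so $\mu_3\ge1$. Minkowski's second theorem now gives $\mu_2\ll1$. Consequently
\begin{equation}\label{eq:height}
|\Theta_\bh(\alpha)|^2\ll(B/H_0)\,\mathcal N(\alpha),\qquad
\mathcal N(\alpha)=(\mu_1\mu_2)^{-1}.
\end{equation}

\emph{Step 2: rational approximation.} Suppose that $\alpha\in[0,1)$ and
$\mathcal N(\alpha)>Y\ge1$. Then there are independent $\bv,\bv'\in\Lambda$
with $|\bv||\bv'|<1/Y$, and hence with $[\bv,\bv']=0$. Form the $2\times2$
matrices $\mathsf T=(\bt\ \bt')$ and $\mathsf N=(\bn\ \bn')$, and put
$D=\det\mathsf T$. We may suppose that $D\ge0$. The relation $[\bv,\bv']=0$
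says that the integer matrix $\mathsf A=\mathsf N\adj\mathsf T$ is
symmetric, say
\[
\mathsf A=\begin{pmatrix}a_1&a\\a&a_2\end{pmatrix}.
\]
Note that $\det\mathsf A=D\det\mathsf N$.

Every $2\times2$ minor of $(\bv\ \bv')$ is less than $1/Y$ in absolute
value. Up to sign, these minors are
\begin{equation}\label{eq:minors}
D/(PW),\qquad PW\det(\alpha\mathsf H\mathsf T-\mathsf N),
\end{equation}
and the entries of
$(PW)^{-1}\mathsf L^\top(\alpha D\mathsf H-\mathsf A)\mathsf L$. On putting
$b=h_2a_1+h_1a_2$, the bounds for these entries read
\begin{gather}
|6h_2\alpha D+a_2|\le T/Y,\qquad|b+2a\sqrt{h_1h_2}|\le h_2/(TY),\notag\\
|a+\lambda(6h_2\alpha D+a_2)|\le1/Y.\label{eq:alpha}
\end{gather}
In particular $|a|\le3T/Y$. So $(a,b)$ belongs to the set $\mathcal R(Y)$ of
integer points with $c\mid b$ and $\nu(a,b)\le3H_0/Y$.

\emph{Step 3: the measure attached to a point $(a,b)$.} Fix
$(a,b)\in\mathcal R(Y)$. Then $a_2$ determines $\mathsf A$, and
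$\det\mathsf A$ is a quadratic polynomial in $a_2$, which vanishes at most
twice.

First let $D_1\le D<2D_1$, where $1\le D_1\le PW$. By \eqref{eq:alpha},
$a_2$ lies in an interval of length $O(H_0D_1)$. It also lies in a single
class modulo $h_2/c$, so it takes $O(cD_1)$ values. When
$\det\mathsf A\ne0$, the condition $D\mid\det\mathsf A$ leaves $\lesssim1$
choices for $D$. There are therefore $\lesssim cD_1$ pairs $(a_2,D)$ in all.
For each of them, \eqref{eq:alpha} confines $\alpha$ to an interval of
length $O(1/(YH_0D_1))$. After dyadic summation, the points $\alpha$ arising
from $D\ge1$ form a set of measure $\lesssim c/(YH_0)$.

Next let $D=0$. Then $\det\mathsf A=0$, so there are at most two choices for
$\mathsf A$. With $b'=h_2a_1-h_1a_2$, the second minor in \eqref{eq:minors}
gives
\[
|6b'\alpha+\det\mathsf N|<1/(PWY).
\]
If $b'\ne0$, this confines $\alpha$ to a set of measure at most
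$2/(PWY)\ll1/(YH_0)$. If $b'=0$, then $\det\mathsf N=0$. Moreover
$h_1h_2a^2=h_1h_2a_1a_2=(h_2a_1)^2$, which forces $\mathsf A=0$ because
$h_1h_2$ is not a square. All the minors then vanish, contrary to the
independence of $\bv$ and $\bv'$.

\emph{Step 4: conclusion.} The convex region $\nu\le3H_0/Y$ has area
$36H_0/Y^2$. If $\mathcal R(Y)$ contains two independent points, then its
cardinality is $O(H_0/Y^2)$. Otherwise it lies on a line through the origin,
and has $O(1+H_0/(Y\nu_\bh))$ elements. By Step 3,
\[
\meas\{\alpha:\mathcal N(\alpha)>Y\}\lesssim
c\bigl(Y^{-3}+Y^{-1}H_0^{-1}+Y^{-2}\nu_\bh^{-1}\bigr).
\]
The lemma follows from \eqref{eq:height} and the inequality
\[
\int_\fG\mathcal N^{1/2}\le\gamma^{5/6}
+\int_{\gamma^{-1/6}}^\infty\meas\{\alpha:\mathcal N(\alpha)>t^2\}\dd t.\qedhere
\]
\end{proof}

A small value of $\nu_\bh$ corresponds to an unusually good rational
approximation to $\sqrt{h_1h_2}$. The next lemma shows that this is rare.

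\begin{lem}\label{lem:pairs}
One has
\[
\sum_{\bh\in\mathcal H^*}c\lesssim H_0\min\{H_0,U^7\}\qquad\text{and}\qquad
\sum_{\bh\in\mathcal H^*}\frac c{\nu_\bh}\lesssim H_0^{2/3}U^7.
\]
\end{lem}

\begin{proof}
For $\bh\in\mathcal H^*$, we have $0<|h_1-h_2|\ll\min\{H_0,U^7\}$. Summing
$c=(h_2,h_1-h_2)$ over $h_2$ for each difference gives the first bound. Put
$V=H_0^{1/3}$. The first bound shows that the pairs with $\nu_\bh>V$
contribute acceptably to the second sum.

Suppose that $\nu_\bh=\nu(a,b)\le V$. Then $|b+2a\sqrt{h_1h_2}|<1$, so that
$0<|a|\ll VU^5$ and $b\ll|a|H_0$. The integer $j=b^2-4a^2h_1h_2$ is a
non-zero multiple of $c^2$, and
\[
|j|\ll(\nu_\bh/T)|a|H_0\le\nu_\bh^2.
\]
Writing $j=c^2j'$, we obtain $c/\nu_\bh\ll|j'|^{-1/2}$.

Fix $c$ and $j'$. The congruence $b^2\equiv j\pmod{a^2}$ has
$O(|a|^\varepsilon(a,j))$ solutions modulo $a^2$. The number of possible
pairs $(a,b)$ is therefore
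\[
\lesssim\sum_{1\le a\ll VU^5}(a,j)(1+H_0/a)\lesssim VU^5+H_0.
\]
Each determines $h_1h_2$, and so arises from $\lesssim1$ pairs $\bh$.
Finally, the sum of $|j'|^{-1/2}$ over $c^2|j'|\ll V^2$ is $\lesssim V$. The
total contribution is $\lesssim V^2U^5+VH_0\lesssim H_0^{2/3}U^7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Lemmata \ref{lem:theta} and \ref{lem:pairs}, and since
$H_0\lesssim U^{10}$,
\begin{equation}\label{eq:nonsq}
\sum_{\bh\in\mathcal H^*}\int_\fG|\Theta_\bh|\lesssim
U^{27/2}\bigl(U^{12}\gamma^{5/6}+U^{7/2}\gamma^{1/6}+U^{26/3}\gamma^{1/2}\bigr).
\end{equation}
The first term dominates when $\gamma\ge U^{-10}$.

There remain $\lesssim H_0$ pairs for which $h_1h_2=m^2$ is a square. With
$z_i=2x_i+h_i$, the equation $\psi(\bx)=n$ becomes
\[
3(h_1z_1-mz_2)(h_1z_1+mz_2)=h_1(4n-h_1^3+h_2^3).
\]
It has $\lesssim1$ solutions in the support of $\Upsilon$, except for at
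most one value of $n$, for which it has $O(P)$. This support contains
$O(PW)$ integer points. Separating the exceptional frequency and applying
Schwarz's inequality to the rest, we get
\[
\int_\fG|\Theta_\bh|\lesssim\gamma P+(\gamma PW)^{1/2}.
\]
These pairs therefore contribute $\lesssim U^{26}\gamma+U^{37/2}\gamma^{1/2}$.
The second term is absorbed by \eqref{eq:nonsq}, and the proposition follows
from \eqref{eq:blocks}.
\end{proof}

\section{Minor arc estimate}\label{sec:minor}

By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_{N<n\le2N}|\rho(n;\mathfrak p)|^2\le\int_{\mathfrak p}|f|^2\Psi.
\end{equation}
We split $\mathfrak p$ into $\fm(Z_0)$ and $\fM(Z_0)\setminus\mathfrak P$. The
essential step in the treatment of the former set is the following.

\begin{prop}\label{prop:m}
One has $\int_{\fm(P)}|F|\Psi\lesssim PQR^2U^{-1/100}$.
\end{prop}

\begin{proof}
For $V=2,4,8,\dots$, let $\fG(V)$ be the union of the cells with
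$VR<m_j^2\le2VR$. Let $\fG(1)$ be the union of those with $m_j^2\le2R$.
There are $O(\log P)$ non-empty sets $\fG(V)$. By Corollary \ref{cor:mom}
and Lemma \ref{lem:cells},
\begin{equation}\label{eq:GV}
\meas(\fG(V))\lesssim V^{-\sigma},\qquad\int_{\fG(V)}|k|^2\lesssim QV^{-\sigma}.
\end{equation}

Suppose first that $V>U^{18/5}$. Lemma \ref{lem:weyl} gives
$|F|\lesssim PU^2$ on $\fm(P)$, so
\[
\int_{\fm(P)\cap\fG(V)}|F|\Psi\lesssim PQR^2U^2V^{2-\sigma}.
\]
Since $\sigma>2.56$, we have $U^2V^{2-\sigma}\le U^{-0.016}$.

Now suppose that $V\le U^{18/5}$. Then $V^{-\sigma}\ge U^{-10}$, and
Proposition \ref{prop:local} yields
\[
\int_{\fG(V)}|F|^2\lesssim U^{29}V^{-\sigma}+U^{57/2}V^{-5\sigma/6}.
\]
By H\"older's inequality, \eqref{eq:GV} and Corollary \ref{cor:mom},
\[
\int_{\fG(V)}|k|^4\le\Bigl(\int_{\fG(V)}|k|^2\Bigr)^{1-\sigma/4}
\Bigl(\int_0^1|k|^{2\sigma}\Bigr)^{\sigma/4}\lesssim Q^2V^{1-3\sigma/4}.
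\]
Since $|g|^4\le4R^2V^2$ on $\fG(V)$ and $P=U^{16}$, Schwarz's inequality gives
\[
\int_{\fG(V)}|F|\Psi\lesssim PQR^2
\bigl(U^{-3/2}V^{5/2-7\sigma/8}+U^{-7/4}V^{5/2-19\sigma/24}\bigr).
\]
The two exponents of $V$ are less than $0.26$ and $0.474$ respectively. The
bracket is thus $O(U^{-0.04})$, and we finish by summing over $V$.
\end{proof}

We next prune down to $\fM(Z_0/4)$. When $Z_0/4\le Z\le P$, Lemmata
\ref{lem:weyl} and \ref{lem:prune} give
\[
\int_{\fM(Z)\setminus\fM(Z/2)}|F|\Psi\lesssim
\begin{cases}
PQR^2U^{13/6}Z^{-1/6},&\text{when }Z\le U^{14},\\
PQR^2U^{13/16}Z^{-1/16},&\text{when }Z\ge U^{14}.
\end{cases}
\]
Both bounds are $O(PQR^2U^{-1/18})$. We sum over $Z=2^{-l}P$ and add the
estimate of Proposition \ref{prop:m}. The powers of $M$ implicit in
$\lesssim$ do not depend on $I$, and $U=M^I$. So, for large $I$,
\begin{equation}\label{eq:Fminor}
\int_{\fm(Z_0/4)}|F|\Psi\ll PQR^2.
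\end{equation}

To pass from $F$ to $|f|^2$, let $\Omega=1_{\fm(Z_0/2)}*K_{MQ^3}$, so that
$0\le\Omega\ll1$. A translation by at most $Q^{-3}$ carries $\fM(Z/2)$ into
$\fM(Z)$. It follows that $\Omega\ge1$ on $\fm(Z_0)$, and, by the rapid decay
of $\kappa$, that $\Omega\ll P^{-20}$ on $\fM(Z_0/4)$.

The trigonometric polynomial $\Psi\Omega$ has degree $O(MQ^3)$. On the other
hand,
\[
|f|^2=f_0+2\operatorname{Re}\sum_{h\ge1}f_h,
\]
where $f_0\ll P$ is a constant, and for $h>H$ every frequency of $f_h$
exceeds $\frac34M^2Q^3$. Hence
\[
\int_{\fm(Z_0)}|f|^2\Psi\le\int_0^1(f_0+2\operatorname{Re}F)\Psi\Omega
\ll P\int_0^1\Psi+\int_{\fm(Z_0/4)}|F|\Psi+1.
\]
Corollary \ref{cor:mom} and Lemma \ref{lem:cells} give
$\int\Psi\ll QR^{2+\varepsilon}$. Together with \eqref{eq:Fminor}, this
shows that
\begin{equation}\label{eq:mZ}
\int_{\fm(Z_0)}|f|^2\Psi\ll P^{1+\varepsilon}QR^2.
\end{equation}

Finally, on $\fM(Z_0)$ the relation \eqref{eq:fapprox} gives
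$|f-f^*|^2\lesssim Z_0P^3Q^{-3}\lesssim PU^{10/3}$. By Lemma \ref{lem:prune},
\[
\int_{\fM(Z_0)}|f-f^*|^2\Psi\lesssim PQR^2U^{10/3+40/9-47/6}=PQR^2U^{-1/18}.
\]
We combine this with \eqref{eq:bessel}, \eqref{eq:mZ} and Lemma
\ref{lem:fstar}. Since $PQR^2=NM$ and $Q^2R^4P^{-1}=NM^2$, the outcome is as
follows.

\begin{prop}\label{prop:minor}
One has
\[
\sum_{N<n\le2N}|\rho(n;\mathfrak p)|^2\ll N^{1+\varepsilon}M^2L^{-2/3}.
\]
\end{prop}

Propositions \ref{prop:major} and \ref{prop:minor} imply that
$|\rho(n;\mathfrak p)|\le\frac12\rho(n;\mathfrak P)$ for all but
$O(N^{1+\varepsilon}L^{-2/3})$ integers $n$ with $N<n\le2N$. For the other
$n$ in this range, \eqref{eq:lower} gives $r_\theta(n)\gg MP^{-\varepsilon}$.
Here $M=N^{1/(48I)}$ and $L^{2/3}=N^{1/(360I)}$. Summation over dyadic
intervals now proves Theorem \ref{thm:main}, with $\delta=1/(400I)$.

\end{document}
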